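\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}

\title{The Bulk-Edge Correspondence for Chiral Systems without a Mobility Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
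We consider chiral single-particle Hamiltonians for which zero is not an eigenvalue. Neither a spectral nor a mobility gap is assumed. For hopping of finite range we determine the least and the greatest value of the edge index over all boundary conditions, and show that the bulk index, if it exists, lies between them. This gives a necessary and sufficient condition for bulk-edge correspondence. For a chain, and both of its ends, the condition is that the zero-energy Green's function be square-summable. For homogeneous disorder in any dimension the two values are the one-sided derivatives of a log-determinant, and they agree if the density of states vanishes at zero. In particular the threshold for the order of a pseudogap is lowered from $3/2$ to the optimal value $1$, also for hopping of infinite range.
\end{abstract}

\section{Introduction}

A chiral Hamiltonian lets a particle hop between two sublattices, but not within either. When such a system is cut, states of zero energy may appear at the edge, each supported on one sublattice. Their signed number is the edge index, and bulk-edge correspondence asserts that it equals a winding number of the uncut system. With a spectral gap at zero this follows from the stability of the Fredholm index. Without one the edge Hamiltonian is not Fredholm, and a change of rank one at the boundary may alter the count. Graf and Shapiro \cite{GS} showed that the correspondence survives in chains with invertible nearest neighbor hopping, provided the Fermi projections of the bulk and of all its truncations decay exponentially, with uniform bounds. Is localization really the reason? And what is left of the correspondence without it?

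For hopping of finite range we answer both questions. The bulk determines two numbers $\N_-\le\N_+$, which count square-summable solutions at zero energy. They are the extreme values of the edge index, and the bulk index lies between them. Correspondence for all boundary conditions thus means $\N_-=\N_+$. For homogeneous systems of any dimension we compute $\N_\pm$ and prove
\[
\N_+-\N_-\le \pi v\rho\,,
\]
where $v$ is the maximal velocity across the edge and $\rho$ is the density of states at zero. The constant $\pi$ is optimal.

Section \ref{s:model} contains the setting and the results. Section \ref{s:ti} is an aside on translation invariant systems, which show that the results are sharp. The edge index is analyzed in Section \ref{s:zero} and compared with the bulk index in Section \ref{s:dual}. The Appendix supplies lemmas on determinants and the proofs for hopping of infinite range.

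We end this section with the related literature. The gapped case is treated in \cite{PSB}, and localization for the model of \cite{GS} with independent hopping in \cite{Sh}. The strongest earlier result known to us is due to Schulz-Baldes and Stoiber \cite{SS}, whose semifinite setting we adopt. For ergodic Hamiltonians in any dimension they equate the winding number normal to the edge with the signed density of zero modes, assuming a spectral gap, a mobility gap, or a pseudogap of order $\alpha>3/2$. For finite range we replace these sufficient conditions by an exact one. For infinite range we reach $\alpha>1$, but add nothing to their mobility gap result in dimensions $d\ge2$. Edge modes of translation invariant critical chains were counted in \cite{VJP}. Determinants in an imaginary vector potential have been used to locate Lyapunov exponents \cite{Mo} and, as Ronkin functions, in non-Hermitian band theory \cite{WSW}. Our formula for $\N_\pm$ is akin to the description of the Brown measure by decaying orbits \cite{HS}. Its proof uses the inner-outer factorization of \cite{Ar,BL}.

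\section{The model and the results}\label{s:model}

\subsection{Chiral chains and layered systems}

Let $\M$ be a von Neumann algebra on a Hilbert space $\K$ with a faithful normal semifinite trace $\tr$. Let $p_n\in\M$, $(n\in\Z)$, be mutually orthogonal projections, the \emph{layers}, with $\sum_np_n=1$ and $\tr p_n=N<\infty$. We set
\[
X=\sum_n np_n\,,\qquad \chi_a=\sum_{n\le a}p_n\,,\qquad \K_a=\im\chi_a\,,\qquad\Lambda=1-\chi_0\,.
\]
The Hamiltonian and the chiral symmetry act on $\K\otimes\C^2$ as
\[
H=\begin{pmatrix}0&S^*\\S&0\end{pmatrix},\qquad \Pi=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad (S\in\M)\,.
\]
We always work in one of two cases.
\begin{itemize}
\item A \emph{chain}: $\K=\ell^2(\Z,\C^N)$, $\M$ consists of all bounded operators, $\tr$ is the usual trace and $p_n$ projects onto the site $n$. Nothing is random here. The model of \cite{GS} is
\begin{equation}\label{nn}
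(S\psi)_n=A_n\psi_{n-1}+B_n\psi_n\,,\qquad A_n,B_n\in GL_N(\C)\,.
\end{equation}
\item A \emph{stationary system}: there is a trace-preserving automorphism $\theta$ of $\M$ with $\theta(p_n)=p_{n+1}$ and $\theta(S)=S$.
\end{itemize}

\begin{example}\label{ex:d}
Let $\Z^d$ act on a probability space $\Omega$, preserving the measure. Let $S_\omega$ be a bounded measurable family of operators on $\ell^2(\Z^d,\C^N)$ with $u_yS_\omega u_y^*=S_{y\omega}$, where $u_y$ are (magnetic) translations. For $d=1$ this \emph{random chain} is a stationary system, with $\M$ the bounded random operators, $\tr$ the expected trace and $\theta$ the shift.

For any $d$ and any unit normal $\xi\in\mathbb R^d$, let $\M$ consist of the bounded measurable families $A_{\omega,s}$, $(s\in\mathbb R)$, with $u_yA_{\omega,s}u_y^*=A_{y\omega,s-\xi\cdot y}$. Put
\[
\tr A=\int ds\;\E\tr_{\C^N}A_{\omega,s}(0,0)\,,\qquad\theta(A)_{\omega,s}=A_{\omega,s-1}\,,
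\]
and let $p_n$ be the indicator of $n\le\xi\cdot x+s<n+1$. Then $\tr$ is the trace per unit area of the edge, averaged over its offset $s$; compare \cite{SS}.
\end{example}

All closed subspaces below have their projection in $\M$, and $\dim$ is its trace. The polar decomposition gives
\begin{equation}\label{rank}
\dim V=\dim(V\cap\ker A)+\dim\overline{AV}\,,\qquad(A\in\M)\,.
\end{equation}
\emph{Compact} means a norm limit of trace class elements, and \emph{Fredholm} means invertible up to compact operators. For Fredholm operators between two such subspaces, $\ind T=\dim\ker T-\dim\ker T^*$ is finite, additive under products and invariant under compact perturbations \cite[Sect.~3]{CPRS}. For chains these notions are the usual ones.

\begin{assumption}\label{a:ker}
$\ker H=\{0\}$.
\end{assumption}
\begin{assumption}\label{a:range}
There is an integer $R\ge1$ such that $p_mSp_n=0$ for $|m-n|>R$.
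\end{assumption}

Assumption \ref{a:ker} is in force throughout, and so is Assumption \ref{a:range} except in Sections \ref{s:long} and \ref{s:longproof}. The zero-energy solutions to the left of $b\in\Z$ form the spaces
\[
V_b^+=\{\psi\in\K_{b+R}\mid\chi_bS\psi=0\}\,,\qquad V_b^-=\{\psi\in\K_{b+R}\mid\chi_bS^*\psi=0\}\,.
\]
They meet $\K_{b-R}$ trivially by Assumption \ref{a:ker}, so their dimensions are at most $2RN$. We put
\begin{equation}\label{Npm}
\N_-(b)=\dim V_b^+-RN\,,\qquad \N_+(b)=RN-\dim V_b^-\,.
\end{equation}
These numbers are constant for $b$ sufficiently negative (Lemma \ref{l:mono}), and we denote those values by $\N_\pm$. They control both the bulk index $\N$ and the edge index $\N_a$, which are defined after the theorem.

\begin{thm}[Duality]\label{t:dual}
\begin{enumerate}
\item[(a)] For every $a$, the minimum and the maximum of $\N_a$ over all boundary conditions are $\N_-$ and $\N_+$. For a chain, every integer in between occurs.
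\item[(b)] If the bulk index exists, then $\N_-\le\N\le\N_+$. More precisely, for all $b$,
\begin{equation}\label{defect}
\begin{aligned}
\N_+(b)-\N&=\dim\big(\overline{|S|\K_b}\cap\K_b^\perp\big)\,,\\
\N-\N_-(b)&=\dim\big(\overline{|S^*|\K_b}\cap\K_b^\perp\big)\,.
\end{aligned}
\end{equation}
Hence $\N=\N_a$ for all boundary conditions if and only if $\N_-=\N_+$.
\end{enumerate}
\end{thm}

\paragraph{Bulk Index.}
Let $\Sigma=\sgn H$. Its off-diagonal entries are $U$ and $U^*$, where $S=U|S|$ and $U$ is unitary by Assumption \ref{a:ker}.
\begin{defn}
The bulk index exists if $U_a=\chi_aU\chi_a$ is Fredholm on $\K_a$. It then is $\N=\ind U_a$.
\end{defn}
Nothing depends on $a$, since $U_{a+1}-(U_a\oplus p_{a+1})$ is trace class. The index exists if $[\Lambda,\Sigma]$ is compact. If that commutator is trace class, then
\[
\N=\tr(\chi_0-U_0^*U_0)-\tr(\chi_0-U_0U_0^*)=\tr U^*[\Lambda,U]=\tfrac12\tr\Pi\Sigma[\Lambda,\Sigma]\,.
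\]
This is the index of \cite{GS}. For stationary systems it equals the winding number $\sum_kk\|p_kUp_0\|_2^2$, where $\|A\|_2^2=\tr A^*A$.

\paragraph{Edge Index.}
A \emph{boundary condition} at $a$ is any $W\in\M$ with $W=qWq$, where $q=\chi_a-\chi_c$ for some $c<a$. The edge Hamiltonian $H_a$ is built like $H$ from the operator $S_a=\chi_aS\chi_a+W$ on $\K_a$. The Dirichlet condition is $W=0$.
\begin{defn}
The edge index is $\N_a=\dim\ker S_a-\dim\ker S_a^*$, i.e.\ the trace of $\Pi$ on $\ker H_a$.
\end{defn}

\begin{rem}\label{r:nn}
Consider (\ref{nn}) with $W=0$. Then $S_a^*$ is a restriction of $S^*$, hence injective, and $V_a^+=\ker S_a\oplus\im p_{a+1}$. Thus $\N_a=\N_-(a)$, and (\ref{defect}) turns the duality of \cite{GS} into the identity
\[
\N-\N_a=\dim\big(\overline{|S^*|\K_a}\cap\K_a^\perp\big)\,,
\]
which holds whenever $\N$ exists.
\end{rem}

For chains the criterion takes a familiar form, and the existence of $\N$ becomes a conclusion. The other end of a system is described by its \emph{mirror image}, obtained by $p_n\mapsto p_{-n}$.

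\begin{thm}\label{t:chain}
For a chain the following are equivalent.
\begin{enumerate}
\item[(i)] $H\psi=\varphi$ has a solution $\psi\in\ell^2$ for every finitely supported $\varphi$.
\item[(ii)] $\N_-=\N_+$ for the chain and for its mirror image.
\item[(iii)] $[\Lambda,\Sigma]$ is trace class, and $\N=\N_a$ for all $a$ and all boundary conditions, for the chain and for its mirror image.
\end{enumerate}
\end{thm}

Condition (i) is that of Simon and Wolff \cite{SW}, imposed at the single energy zero. It concerns the bulk only and requires no rate of decay.

A particular boundary condition may obey duality even if others do not. For completeness we also record what is needed from the hypothesis of \cite{GS} on the truncations.

\begin{prop}\label{p:GS}
Consider a chain with Dirichlet conditions, and extend $\sgn H_a$ by zero. If $\{[\Lambda,\sgn H_a]\mid a\ge0\}$ is relatively compact in operator norm, then $\N$ exists and $\N=\N_a$ for all large $a$.
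\end{prop}

This contains \cite[Theorem~1]{GS}. Indeed, by the uniform decay assumed there, the commutators are uniformly approximated by their restrictions to finite boxes; and for (\ref{nn}) the index $\N_a$ is independent of $a$, because solutions extend uniquely.

\subsection{The zero-energy determinant and the Lyapunov spectrum}

Let the system be stationary. On the algebra $\M^\theta$ of $\theta$-invariant elements, $\tau(A)=\tr p_0Ap_0$ is a finite faithful normal trace, the trace per unit volume. For $A\in\M^\theta$ let $A^{(k)}=\sum_np_{n+k}Ap_n$ be its $k$-th diagonal. We define
\[
S(t)=e^{tX}Se^{-tX}=\sum_ke^{tk}S^{(k)}\,,\qquad L(t)=\tau(\log|S(t)|)\in[-\infty,\infty)\,.
\]
The integrated density of states, its upper density at zero and the velocity are
\[
\nu(\lambda)=\tau\big(1_{[0,\lambda]}(|S|)\big)\,,\qquad\rho=\limsup_{\lambda\downarrow0}\frac{\nu(\lambda)}{\lambda}\,,\qquad v=\|[X,S]\|\,.
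\]
A \emph{pseudogap of order} $\alpha$ means $\nu(\lambda)\le C\lambda^\alpha$. Any $\alpha>0$ implies $L(0)>-\infty$, which in turn implies Assumption \ref{a:ker}.

\begin{thm}\label{t:det}
Let $L(0)>-\infty$. Then $L$ is finite and convex, and its right and left derivatives at zero are
\begin{equation}\label{jensen}
L'(0\pm)=\N_\pm\,.
\end{equation}
If $\rho<\infty$, then
\begin{equation}\label{dos}
\N_+-\N_-\le\pi v\rho\,.
\end{equation}
\end{thm}

Thus the edge index is independent of the boundary condition exactly if $L$ is differentiable at zero. It then equals the bulk quantity $L'(0)$, as does $\N$ whenever it exists. This is the case if $\nu(\lambda)=o(\lambda)$. By convexity it is also the case for $S(t)$ in place of $S$, for all but countably many $t$.

\begin{cor}\label{c:lyap}
For an ergodic random chain with $L(0)>-\infty$, the statements of Theorem \ref{t:chain} hold almost surely if and only if $L$ is differentiable at zero. For the model (\ref{nn}) with $\log\|A_0^{-1}\|$ and $\log\|B_0^{-1}\|$ integrable, we have $L(0)>-\infty$ and
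\[
\N_-=\#\{i\mid\gamma_i<0\}\,,\qquad\N_+=\#\{i\mid\gamma_i\le0\}\,,
\]
where $\gamma_i$ are the Lyapunov exponents of $\psi_{n-1}=-A_n^{-1}B_n\psi_n$ as $n\to-\infty$.
\end{cor}

For (\ref{nn}) the absence of a zero exponent is therefore necessary and sufficient, with no independence or regularity of the disorder.

\subsection{Hopping of infinite range}\label{s:long}

Without Assumption \ref{a:range} we have sufficient conditions only.

\begin{thm}\label{t:long}
In each of the following cases $\N$ exists and $\N=\N_a$ for all boundary conditions at $a$.
\begin{enumerate}
\item[(a)] The system is a chain obeying condition (i) of Theorem \ref{t:chain}, and $[\chi_a,S]=SKS$ for some compact $K$.
\item[(b)] The system is stationary, $\sum_k|k|\,\|S^{(k)}\|<\infty$ and $\int\lambda^{-1}d\nu(\lambda)<\infty$. In this case $[\Lambda,\Sigma]$ is trace class.
\end{enumerate}
\end{thm}

In (a), formally $K=[S^{-1},\chi_a]$, which is the zero-energy Green's function across the cut. Case (b) covers pseudogaps of any order $\alpha>1$.

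\section{The translation invariant case}\label{s:ti}

Let $S$ be a Laurent polynomial $s(z)$, with matrix coefficients, in the right shift $z$. Then $L(t)$ is the mean of $\log|\det s|$ over the circle $|z|=e^t$. By Jensen's formula, (\ref{jensen}) says that $\N_-$ and $\N_+$ are the winding numbers of $\det s$ just inside and just outside the unit circle.

\begin{example}
For $S=1-z$ we have $\N_-=0$ and $\N_+=1$. Moreover $v=1$, and $|S|$ has symbol $2|\sin(k/2)|$, so $\rho=1/\pi$. Thus (\ref{dos}) is an equality. The edge index depends on the boundary condition although there is a pseudogap of order $1$. Hence $o(\lambda)$ cannot be replaced by $O(\lambda)$, nor $\alpha>1$ by $\alpha\ge1$.
\end{example}

\begin{example}
Let $S=-(1-z)^2=z|1-z|^2$. Grouping sites in pairs gives the form (\ref{nn}) with
\[
A_n=\begin{pmatrix}-1&2\\0&-1\end{pmatrix},\qquad B_n=\begin{pmatrix}-1&0\\2&-1\end{pmatrix}.
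\]
Here $U=z$, so the Fermi projection $(1-\Sigma)/2$ has finite range and $\N=1$. The solutions of $S\psi=0$ are affine, so the Dirichlet edge index is $0$; in fact $\N_-=0$ and $\N_+=2$. Therefore no decay assumption on the bulk Fermi projection alone implies duality. The hypothesis of \cite{GS} on the truncations has to be replaced, and cannot just be omitted.
\end{example}

\section{Square-summable states of zero energy}\label{s:zero}

Exchanging the sublattices, $S\mapsto S^*$, has the effect
\begin{equation}\label{flip}
\N\mapsto-\N\,,\quad\N_a\mapsto-\N_a\,,\quad\N_\pm(b)\mapsto-\N_\mp(b)\,,\quad L(t)\mapsto L(-t)\,.
\end{equation}
So we may concentrate on $\N_+$. Let $E_b\le\chi_{b+R}$ be the projection onto $\overline{S\K_b}$.

\begin{lem}\label{l:mono}
$E_b-\chi_b$ is trace class and $\N_+(b)=\tr(E_b-\chi_b)$. This is non-increasing in $b$, and constant for $b$ sufficiently negative.
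\end{lem}
\begin{proof}
The first claim follows from $V_b^-=\im(\chi_{b+R}-E_b)$. Next, $E_{b+1}-E_b$ is the range projection of $(1-E_b)Sp_{b+1}$, so its trace is at most $N$. This gives monotonicity. For a chain $\N_+(b)$ is a bounded integer, and for a stationary system it is independent of $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}(a)]
Given $W$, take $b\le a-R$ so negative that $W\chi_b=0$ and $\N_+(b)=\N_+$. Then $S_a\chi_b=S\chi_b$. The operator
\[
T=(\chi_a-E_b)S_a:\ \im(\chi_a-\chi_b)\to\im(\chi_a-E_b)
\]
acts between spaces of finite dimension, so $\ind T=\tr(E_b-\chi_b)=\N_+$ by (\ref{rank}).

A vector of $\K_a$ is orthogonal to $S_a\K_b$ iff it lies in $\im(\chi_a-E_b)$. Hence $\ker T^*=\ker S_a^*$. Since $(\chi_a-E_b)S_a\chi_b=0$, the projection $1-\chi_b$ maps $\ker S_a$ into $\ker T$. It does so injectively, because $\ker S_a\cap\K_b\subseteq\ker S$. Thus both kernels defining $\N_a$ have finite dimension, and $\N_a\le\N_+$.

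For any $b\le a-R$, the choice $S_a=\chi_aS\chi_b$ comes from a boundary condition. It has $\ker S_a=\im(\chi_a-\chi_b)$ and $\ker S_a^*=\im(\chi_a-E_b)$, and so its index is $\N_+(b)$. The maximum is therefore $\N_+$, and by (\ref{flip}) the minimum is $\N_-$.

For a chain we pass from $\chi_aS\chi_a$ to $\chi_aS\chi_b$ by setting one column at a time to zero. Let $\varphi$ be that column and $Y$ the image of the orthogonal complement of its basis vector. The kernel gains one dimension if $\varphi\notin Y$, and none otherwise. The kernel of the adjoint gains one if $\varphi\notin\overline Y$, and none otherwise. The index thus rises from its Dirichlet value to $\N_+$ in steps of $0$ or $1$. Deleting rows leads to $\N_-$ in the same way.
\end{proof}

For $W=0$ the estimate $\N_a\le\ind T=\N_+(b)$ holds for every $b\le a-R$. Together with (\ref{flip}) and Lemma \ref{l:mono} it gives
\begin{equation}\label{width}
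0\le\N_+(b)-\N_-(b)\le\N_+-\N_-\,,\qquad(b\in\Z)\,.
\end{equation}

\begin{lem}\label{l:count}
Let $q=\chi_c-\chi_b$ with $c-b\ge2R$, acting also on $\K\otimes\C^2$. The closure of $\im H\cap\im q$ has codimension
\[
\big(\N_+(b)-\N_-(b)\big)+\big(\check\N_+(b')-\check\N_-(b')\big)
\]
in $\im q$, where $b'=-c-1$ and the check refers to the mirror image.
\end{lem}
\begin{proof}
The condition $\chi_bS\psi=0$ involves only $\chi_{b+R}\psi$, and $(1-\chi_c)S\psi=0$ only $(1-\chi_{c-R})\psi$. Hence
\[
\{\psi\in\K\mid S\psi\in\im q\}=V_b^+\oplus\im(\chi_{c-R}-\chi_{b+R})\oplus\check V^+_{b'}\,.
\]
This space has dimension $(c-b)N+\N_-(b)+\check\N_-(b')$. By (\ref{rank}) so does the closure of $\im S\cap\im q$. For $S^*$ we find $(c-b)N-\N_+(b)-\check\N_+(b')$ instead. Now add the two.
\end{proof}

\begin{rem}
In Example \ref{ex:d} the lemma gives $\N_-=\N_+$ in any dimension if, almost surely, $\im H_\omega$ contains all finitely supported vectors. A fractional moment bound $\sup_\eta\sum_x\E\|(H-i\eta)^{-1}(x,0)\|^s<\infty$ with $0<s<1$ implies this by monotone convergence. This is how a mobility gap fits into Theorem \ref{t:dual}.
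\end{rem}

We turn to Theorem \ref{t:det}. For a finite trace $\tau$, the log-determinant $\ell(A)=\tau(\log|A|)$ satisfies \cite{FK,Ar}
\[
\ell(AB)=\ell(A)+\ell(B)\,,\qquad\ell(A^*)=\ell(A)\,,\qquad\ell(e^A)=\operatorname{Re}\tau(A)\,,
\]
and $\tau\circ\log$ is monotone and concave on positive elements. The next lemma is of Szeg\H{o} type and essentially known \cite{Ar,BL}; a proof is in the Appendix.

\begin{lem}\label{l:szego}
Let $A\in\M^\theta$ and $q_m=p_1+\dots+p_m$.
\begin{enumerate}
\item[(a)] $\limsup_{m\to\infty}m^{-1}\tr\log(q_mA^*Aq_m)\le2\ell(A)$, the logarithm being taken on $\im q_m$.
\item[(b)] If $A\K_b\subseteq\K_b$ for all $b$, then $\ell(A)\ge\ell(A^{(0)})$.
\item[(c)] If $\overline{A\K_b}=\K_b$ for all $b$, then $\ell(A)=\ell(A^{(0)})$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem \ref{t:det}]
\emph{Factorization.} The projections $w_n=E_n-E_{n-1}$ sum to $1$, because $E_b\le\chi_{b+R}$ and $S$ has dense range. The operator $w_0Sp_0=w_0S\chi_0$ has dense range in $\im w_0$. Let $\vartheta$ be the partial isometry in its polar decomposition, and $\Theta=\sum_n\theta^n(\vartheta)\in\M^\theta$. Then $\Theta\Theta^*=\sum_nw_n=1$, so $\Theta$ is unitary, since $\tau$ is a finite faithful trace. We have $\Theta\chi_b\Theta^*=E_b$. Consequently $\Theta^{(k)}=0$ for $k>R$, and
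\[
S=\Theta O\,,\qquad\overline{O\K_b}=\K_b\,,\qquad\text{where }O=\Theta^*S\,.
\]
Put $\mu_k=\|p_k\Theta p_0\|_2^2$, so that $\sum_k\mu_k=N$. By Lemma \ref{l:mono},
\begin{equation}\label{mean}
\N_+=\|\Lambda\Theta\chi_0\|_2^2-\|\chi_0\Theta\Lambda\|_2^2=\sum_kk\mu_k\,.
\end{equation}
Both norms are finite, so the sum converges absolutely.

Let $t>0$. If $A\in\M^\theta$ has $A^{(k)}=0$ for $k>R$, there is $A(t)\in\M^\theta$ with diagonals $e^{tk}A^{(k)}$: it is $e^{tR}$ times the average of $e^{-iRs}e^{isX}Ae^{-isX}$ against the Poisson kernel of radius $e^{-t}$. This applies to $\Theta$ and $O$. The entries of their product are finite sums, whence $S(t)=\Theta(t)O(t)$.

On $\K_b$ the operator $e^{tX}$ is bounded with dense range, and $O(t)e^{tX}=e^{tX}O$ there. So $\overline{O(t)\K_b}=\K_b$. Lemma \ref{l:szego}(c) gives $\ell(O(t))=\ell(O^{(0)})=\ell(O)=L(0)$, and therefore
\begin{equation}\label{split}
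L(t)=L(0)+\ell(\Theta(t))\,.
\end{equation}

\emph{The derivative.} From $\log x\le x-1$, (\ref{mean}) and dominated convergence,
\begin{equation}\label{upper}
\ell(\Theta(t))\le\frac12\sum_{k\le R}(e^{2tk}-1)\mu_k=t\N_++o(t)\,,\qquad(t\downarrow0)\,.
\end{equation}
For the lower bound let $q=q_m$. The isometry $\Theta q$ maps into $\K_{m+R}$, where $e^{2tX}$ is bounded. Jensen's operator inequality for $\log(\cdot+\delta)$, followed by $\delta\downarrow0$, yields
\[
\tr\log(q\Theta^*e^{2tX}\Theta q)\ge2t\sum_{n=1}^m\sum_k(n+k)\mu_k=2t\tr(qX)+2tm\N_+\,.
\]
Since $\Theta(t)q=e^{tX}\Theta qe^{-tX}$, multiplicativity in $q\M q$ gives $\tr\log(q\Theta(t)^*\Theta(t)q)\ge2tm\N_+$. Thus $\ell(\Theta(t))\ge t\N_+$ by Lemma \ref{l:szego}(a). With (\ref{split}) and (\ref{flip}) we obtain
\begin{equation}\label{lower}
L(\pm t)\ge L(0)\pm t\N_\pm\,,\qquad(t>0)\,.
\end{equation}
By (\ref{upper}) equality holds up to $o(t)$, which proves (\ref{jensen}). Moreover $L$ is finite and has a supporting line at $0$, as $\N_-\le\N_+$. The same argument applies to each $S(t_0)$, so $L$ is convex.

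\emph{The density of states.} Write $S(\pm t)=C\pm D$ with $\|C-S\|\le ct^2$ and $\|D\|\le vt+ct^3$ for small $t>0$. Fix $v'>v$ and put $\eta=v't$, $\varepsilon=t^{3/2}$. Since $C^*C\le(1+\varepsilon)S^*S+(1+\varepsilon^{-1})c^2t^4$, we have for small $t$
\[
\tfrac12\big(|S(t)|^2+|S(-t)|^2\big)=C^*C+D^*D\le(1+\varepsilon)(S^*S+\eta^2)\,.
\]
By (\ref{lower}), concavity and monotonicity,
\[
t(\N_+-\N_-)\le L(t)+L(-t)-2L(0)\le N\varepsilon+\int\log\Big(1+\frac{\eta^2}{\lambda^2}\Big)d\nu(\lambda)\,.
\]
After an integration by parts the integral is
\[
\eta\int_0^\infty\frac{\nu(\eta u)}{\eta u}\,\frac{2\,du}{1+u^2}\le\eta\,(\pi\rho+o(1))\,,
\]
where we used that $\nu(\lambda)/\lambda$ is bounded. Divide by $t$, then let $t\downarrow0$ and $v'\downarrow v$.
\end{proof}

\section{Proof of duality}\label{s:dual}

The link between $S$ and $U$ is positivity:
\begin{equation}\label{pos}
\langle U\psi,S\psi\rangle=\langle\psi,|S|\psi\rangle>0\,,\qquad(\psi\ne0)\,.
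\end{equation}
It replaces the homotopy from $S$ to $U$ that is available with a spectral gap.

\begin{proof}[Proof of Theorem \ref{t:dual}(b)]
The map $E_b\chi_b:\K_b\to\im E_b$ is the inclusion into $\K_{b+R}$ followed by the projection onto $\im E_b$. It is thus Fredholm of index $-RN+\dim V_b^-=-\N_+(b)$. Consider
\[
T=E_bU\chi_b:\K_b\to\im E_b\,.
\]
It differs from $(E_b\chi_b)U_b$ by the trace class operator $E_b(\chi_{b+R}-\chi_b)U\chi_b$. Hence $\ind T=\N-\N_+(b)$.

If $T\psi=0$, then $U\psi$ is orthogonal to $S\psi\in\im E_b$, and $\psi=0$ by (\ref{pos}). On the other hand
\[
\ker T^*=\overline{S\K_b}\cap(U\K_b)^\perp=U\big(\overline{|S|\K_b}\cap\K_b^\perp\big)\,.
\]
This proves the first equation (\ref{defect}). The second follows by (\ref{flip}), and the last claim from part (a).
\end{proof}

\begin{lem}\label{l:trace}
Let $c_n=\tr p_n|H|^{-1}p_n$ be finite for all $n$. Then, with or without Assumption \ref{a:range},
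\[
\|[\chi_a,\Sigma]\|_1\le\sum_{m,n}\|p_m[\chi_a,H]p_n\|\,(c_mc_n)^{1/2}\,.
\]
\end{lem}
\begin{proof}
Let $G_\eta=(H-i\eta)^{-1}$. By the spectral theorem, $\Sigma$ is the strong limit of $\pi^{-1}\int G_\eta\,d\eta$ taken over $\varepsilon<|\eta|<1/\varepsilon$. In the same sense
\begin{equation}\label{comm}
[\chi_a,\Sigma]=-\frac1\pi\int G_\eta[\chi_a,H]G_\eta\,d\eta\,.
\end{equation}
The trace norm of the integrand is at most $\sum_{m,n}\|p_m[\chi_a,H]p_n\|\,\|G_\eta p_m\|_2\|p_nG_\eta\|_2$. Moreover $\|p_nG_\eta\|_2=\|G_\eta p_n\|_2$ and $\pi^{-1}\int\|G_\eta p_n\|_2^2\,d\eta=c_n$. We conclude by the Cauchy-Schwarz inequality and the lower semicontinuity of the trace norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:chain}]
In Lemma \ref{l:count} the space $\im q$ is now finite-dimensional, so no closure is needed. Condition (i) says that the codimension vanishes for all $b$ and $c$. By (\ref{width}) this is equivalent to (ii). Under (i) each $c_n$ is finite, because $\langle H\psi,|H|^{-1}H\psi\rangle=\langle\psi,|H|\psi\rangle$. The sum in Lemma \ref{l:trace} has finitely many non-zero terms, so $[\Lambda,\Sigma]$ is trace class. Then (iii) follows from (ii) and Theorem \ref{t:dual}. Conversely, (iii) implies (ii) by Theorem \ref{t:dual}(a).
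\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lyap}]
The numbers $\N_\pm$ of the stationary system are the expectations of the numbers $\N_\pm(b)$ of the samples, for any $b$. By (\ref{width}) they agree iff $\N_-=\N_+$ for almost every sample. The mirror image has the log-determinant $L(-t)$. The first claim thus follows from (\ref{jensen}).

For (\ref{nn}), Lemma \ref{l:szego}(b) applied to $S^*$ gives $L(0)\ge\E\log|\det B_0|>-\infty$. Passing to $S(t)$ multiplies $A_n$ by $e^t$ and shifts the exponents to $\gamma_i-t$. If none of these vanishes, then by Oseledets' theorem the solutions which are $\ell^2$ at $-\infty$ form a space of dimension $\#\{i\mid\gamma_i<t\}$, as in \cite[Theorem~2]{GS}. By Remark \ref{r:nn} and (\ref{jensen}) that number is $L'(t-)$. Let $t\to0$ from either side and use convexity.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:GS}]
Let $Y_a$ be the partial isometry in the polar decomposition of $S_a$, and $Q_a=\chi_a-Y_a^*Y_a$ the projection onto $\ker S_a$. As $a\to+\infty$ we have $H_a\oplus0\to H$ strongly. Since $\ker H=\{0\}$, also $\sgn H_a\to\Sigma$ strongly \cite[Theorem VIII.24]{RS}. So $Y_a\to U$, $Y_a^*\to U^*$ and $Q_a\to0$ strongly. By hypothesis the finite rank operators $C_a=\chi_0Y_a\Lambda$ then converge in norm to $C=\chi_0U\Lambda$, and likewise with $Y_a^*$ and $U^*$. Hence $[\Lambda,U]$ is compact, $\N$ exists, and $\Lambda U\Lambda$ has index $-\N$ on $\im\Lambda$.

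For $a\ge R$ the range of $\chi_0Q_a$ lies in the fixed finite-dimensional space $\chi_0V_0^+$. As $Q_a\to0$ strongly, we get $\|\chi_0Q_a\|\to0$, and also $\|Q_aC^*C\|\to0$. Consider the square matrix $M_a=\Lambda Y_a\Lambda$ on $\im(\chi_a-\chi_0)$. Up to errors which vanish in norm,
\[
(\chi_a-\chi_0)-M_a^*M_a=\Lambda Q_a\Lambda+C_a^*C_a\approx Q_a+(1-Q_a)C^*C(1-Q_a)\,,
\]
and the last term is close to $C^*C$. The eigenspace of $C^*C$ for the eigenvalue $1$ is $\ker\Lambda U\Lambda\subseteq\im\Lambda$. So, for small $\delta>0$ and then large $a$, the matrix $M_a^*M_a$ has exactly $\dim\ker S_a+\dim\ker\Lambda U\Lambda$ eigenvalues below $\delta$. In the same way $M_aM_a^*$ has $\dim\ker S_a^*+\dim\ker\Lambda U^*\Lambda$ of them. The two matrices are isospectral, whence $\N_a-\N=0$.
\end{proof}

\section{Appendix}

\subsection{Proof of the lemma on determinants}

\begin{proof}[Proof of Lemma \ref{l:szego}]
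(a) Let $Y=A^*A$ and $q=q_m$. By dominated convergence,
\[
\|(1-q)Yq\|_2^2=\sum_k\min(|k|,m)\,\|p_kYp_0\|_2^2=o(m)\,.
\]
As $\|q\|_2^2=mN$, a telescoping sum gives $\tr(qYq)^j=m\tau(Y^j)+o(m)$ for each $j$. By polynomial approximation, $m^{-1}\tr\log(qYq+\delta)\to\tau(\log(Y+\delta))$ for $\delta>0$. The claim follows by monotonicity and $\delta\downarrow0$.

(b) The log-determinant of a finite block triangular matrix is the sum of those of its diagonal blocks. This follows by induction from
\[
\begin{pmatrix}x&y\\0&w\end{pmatrix}=\begin{pmatrix}1&0\\0&w\end{pmatrix}\left[\exp\begin{pmatrix}0&y\\0&0\end{pmatrix}\right]\begin{pmatrix}x&0\\0&1\end{pmatrix}.
\]
Since $qA^*Aq\ge|qAq|^2$, we get $\tr\log(qA^*Aq)\ge2m\,\ell(A^{(0)})$. Now use (a).

(c) Let $C=A(\chi_{-1}-\chi_{-j})$ and $g=-C^*(CC^*+\varepsilon)^{-1}Ap_0$. The range projection of $C$ increases to $\chi_{-1}$ as $j\to\infty$. Hence $Ag=Cg\to-\chi_{-1}Ap_0$ in $\|\cdot\|_2$, when first $\varepsilon\downarrow0$ and then $j\to\infty$. The operator $B=1+\sum_n\theta^n(g)$ has finite range, satisfies the hypothesis of (b), and has $B^{(0)}=1$. So $\ell(B)\ge0$ and $\ell(A)\le\ell(AB)$. Moreover
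\[
\tau(|AB-A^{(0)}|^2)=\|\chi_{-1}Ap_0+Ag\|_2^2\to0\,.
\]
Thus $Y=|AB|^2$ tends to $Z=|A^{(0)}|^2$ in the trace norm of $\tau$. By concavity,
\[
2\ell(A)\le\tau(\log(Y+\delta))\le\tau(\log(Z+\delta))+\delta^{-1}\tau(|Y-Z|)\,.
\]
Passing to the limit and then letting $\delta\downarrow0$ gives $\ell(A)\le\ell(A^{(0)})$. The converse is (b).
\end{proof}

\subsection{Proofs for hopping of infinite range}\label{s:longproof}

We write $\chi=\chi_a$. The hypotheses of Theorem \ref{t:long} are invariant under $S\mapsto S^*$. By (\ref{flip}) it suffices to show that both indices exist and that $\N\le\N_a$. In each case we place the index of an auxiliary Fredholm operator between them.

\begin{proof}[Proof of Theorem \ref{t:long}(a)]
We have $[\chi,H]=H\tilde KH$ with $\tilde K=\left(\begin{smallmatrix}0&K\\-K^*&0\end{smallmatrix}\right)$. Since $\|HG_\eta\|\le\min(1,\|H\|/|\eta|)$, the integral (\ref{comm}) converges in norm. So $[\chi,\Sigma]$ is compact and $\N$ exists.

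The operator $e=\chi+KS$ satisfies $Se=\chi S$. It is idempotent, because $S$ is injective. As $e-\chi$ is compact, $e\chi:\K_a\to\im e$ is Fredholm. Its composition with $\chi U:\im e\to\K_a$ is a compact perturbation of $U_a$, so $\chi U$ is Fredholm on $\im e$. It is injective there by (\ref{pos}), since $S\psi\in\K_a$ for $\psi\in\im e$. Hence $\N\le\ind(e\chi)$.

By condition (i), $W=SW'$ with $W'$ of finite rank, and $eW'=W'$ because $\chi W=W$. Thus $S_a=ST$, where $T=e\chi+W':\K_a\to\im e$ has the same index as $e\chi$. Clearly $\ker T=\ker S_a$. Moreover $S(\im e)=\chi\im S$ is dense in $\K_a$, so $\dim\ker S_a^*$ is at most the codimension of $\im T$ in $\im e$. Hence $\ind T\le\N_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:long}(b)]
In Lemma \ref{l:trace} we have $c_n=2\int\lambda^{-1}d\nu$, and there are $|k|$ pairs $(m,n)$ with $m-n=k$ on opposite sides of the cut. So $[\chi,\Sigma]$ is trace class, and $U_a$ is unitary up to compact operators.

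Let $r=\max(a+1-X,0)$ be the distance to the edge. Both $[r,S]$ and $rW$ are bounded. Define $T=rS_a$ on $\{\psi\in\K_a\mid S_a\psi\in\operatorname{dom}r\}$. It is closed and affiliated with $\M$, and its domain contains the space $\mathcal F$ of vectors in $\K_a$ supported on finitely many layers. We claim that $B=(1+T^*T)^{-1/2}$ is compact.

For $j\ge0$ let $f_j(x)=\cos\frac\pi2(\log_2x-j)$ if $2^{j-1}<x<2^{j+1}$, and $f_j(x)=0$ otherwise. The Lipschitz constant of $f_j$ is at most $C2^{-j}$, and at most two of these functions are non-zero at any point. Thus $\sum_j4^j|f_j(x)-f_j(y)|^2\le C|x-y|^2$. Writing $f_j$ for $f_j(r)$, we have $\sum_jf_j^2=\chi$ and
\[
\sum_j4^j\|[f_j,S^{(k)}]\psi\|^2\le Ck^2\|S^{(k)}\|^2\|\psi\|^2\,,\qquad\sum_j4^j\|f_jS\psi\|^2\le4\|rS\psi\|^2\,.
\]
Summing over $k$ by Minkowski's inequality, we find for $\psi\in\operatorname{dom}T$
\[
\sum_j4^j\|Sf_j\psi\|^2\le C\big(\|\psi\|^2+\|T\psi\|^2\big)\,.
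\]
Given $\kappa>0$, let $e_j=1_{[0,\kappa2^{-j}]}(|S|)$ and $Z=\sum_jf_je_jf_j$. Then $0\le Z\le\chi$ and
\[
\tr Z\le\sum_j2^{j+1}\nu(\kappa2^{-j})\le4\kappa\int\lambda^{-1}d\nu(\lambda)<\infty\,.
\]
From $1-e_j\le\kappa^{-2}4^jS^*S$ and the previous estimate we get $0\le B^2-BZB\le C\kappa^{-2}$. As $\kappa$ is arbitrary, the claim follows.

The bounded operator $F=TB$ satisfies $F^*F=1-B^2$. For $\psi\in\mathcal F$,
\[
U_a^*T\psi=\chi|S|r\psi+A\psi\,,\qquad A=\chi U^*([r,S]+rW)\chi\,,
\]
and $A$ is bounded. Let $M=U_a^*F-AB$, so that $M^*M-1$ is compact. Since $B$ maps $\K_a$ onto $\operatorname{dom}T$, the range of $M$ contains $\chi|S|\mathcal F$. That space is dense in $\K_a$ by (\ref{pos}). In the polar decomposition $M=V|M|$ we therefore have $VV^*=1$, and $MM^*-1=V(M^*M-1)V^*$ is compact as well. So $M$ is Fredholm with $\ind M\ge0$.

As $F-U_aM$ is compact, $F$ is Fredholm and $\ind F\ge\N$. Finally, $\ker F=\ker S_a$ and $\ker F^*=(\im T)^\perp\supseteq r^{-1}\ker S_a^*$. By (\ref{rank}) this gives $\ind F\le\N_a$.
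\end{proof}

\end{document}
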